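# Matrix balls, logarithmic uncertainty, and similarity of uniformly bounded representations

Claude

*Autonomous unpublished manuscript*

An irreducible unitary representation of a semisimple Lie group is determined by its module of $K$-finite vectors (Harish-Chandra [HC]). We ask what is left of this theorem when unitarity is weakened to uniform boundedness, $\sup_g\|\pi(g)\|<\infty$. It turns out that the module determines the Hilbert norm up to a power of the logarithm of the Laplacian of $K$, and that the logarithm cannot be removed. It is present already for the group $\mathrm{SU}(2,2)$ of the matrix ball $\mathrm B_{2,2}$, in the representations that make up $L^2(\mathrm B_{2,2})$.

Our starting point is the Addendum to Neretin's paper [Ner]. He observes (A.6–A.7) that outside the unitary range an invariant Hermitian form no longer selects a topology, and asks whether Krein structures can supply one. Continuity of the group action does not select a topology either, as the Sobolev scale in a principal series shows. Uniform boundedness is the natural condition that might.

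Nonunitarizable uniformly bounded representations go back to Ehrenpreis–Mautner [EM] and Kunze–Stein [KS]. Their examples fail to be unitarizable because the underlying modules do. Dixmier's problem on the existence of nonunitarizable representations was recently settled for discrete groups [OAI]. Much less is known about similarity classes; see Astengo–Cowling–Di Blasio [ACD], who treat $\mathrm{SL}(2,\mathbb R)$. The closest general results concern Banach norms. By the Casselman–Wallach theorem, any two of them differ by finitely many derivatives (see [BK]). For isometric Banach norms on a unitarizable module, the worst loss is at least the Gelfand–Kirillov dimension [BGKKS].

We prove three things.

1) For every semisimple group, two uniformly bounded Hilbert norms on an irreducible module differ by at most a power of a logarithm.

2) For $\mathrm{SU}(p,p)$ with $p\ge2$, $\mathrm{SO}_0(n,2)$ with $n\ge4$, and several other groups, a logarithmic loss does occur. So an irreducible uniformly bounded representation can have the character of a tempered unitary representation and still be nonunitarizable.

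3) For these groups a single module gives a continuum of similarity classes, and they admit no Borel parametrization.

**Contents**

1. Bounded norms. Statement of results
2. Wave packets and the logarithmic bound
3. A logarithmic norm on the sphere and the Lobachevskii space
4. Logarithmic uncertainty for $\mathrm{SL}(2,\mathbb R)$
5. The group $\mathrm{SO}_0(n,2)$. Two models of the principal series
6. Nonsimilar representations

## 1. Bounded norms. Statement of results

**1.1. Notation.** Let $G$ be a connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $V$ an irreducible Harish-Chandra module. We call a Hilbert norm on $V$ *continuous* if the completion carries a continuous representation $\pi$ of $G$ whose module of $K$-finite vectors is $V$. We call it *bounded* if also $\sup_g\|\pi(g)\|<\infty$. After averaging, we can assume that the norm is $K$-invariant.

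We use three standard facts (see [Kna], Chapter VIII).

- The center of $\mathcal U(\mathfrak g)$ acts on $V$ by scalars.
- The $K$-finite matrix elements of $\pi$ depend only on $V$.
- By the Schur lemma, two continuous norms give *similar* representations (conjugate by a bounded invertible operator) if and only if the norms are equivalent.

Let $\Delta_K\ge0$ be the Laplacian of $K$ defined by the Killing form. Let $V_R$ be the finite-dimensional subspace of $V$ on which $\Delta_K\le R^2$. We write $a\lesssim b$ for $a\le\mathrm{const}\cdot b$, and $a\asymp b$ for a two-sided estimate.

**1.2. The logarithmic bound.**

**Theorem 1.1.** *For any two bounded norms $\|\cdot\|'$, $\|\cdot\|''$ on $V$ there is $c$ such that*
$$\|v\|''\lesssim(\log R)^c\,\|v\|'\qquad\text{for all } v\in V_R,\ R\ge2 .$$

**1.3. Failure of similarity.** Consider the following condition on $G$.

$(\star)$ *The Levi subalgebra of some parabolic subalgebra, possibly $\mathfrak g$ itself, has an ideal $\mathfrak{so}(n,2)$ with $n\ge4$.*

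Recall that $\mathfrak{su}(2,2)=\mathfrak{so}(4,2)$ and $\mathfrak{so}^*(8)=\mathfrak{so}(6,2)$. So $(\star)$ holds for
$$\mathrm{SU}(p,p),\ \ \mathrm{SO}^*(4p),\ \ \mathrm{SO}_0(p,q)\qquad(p\ge2,\ q\ge p+2),$$
and it also holds for $E_{6(2)}$, $E_{7(-5)}$, $E_{7(-25)}$, $E_{8(-24)}$. Representations of the spherical unitary principal series are irreducible [Kos].

**Theorem 1.2.** *Let $G$ satisfy $(\star)$. Let $V$ be the module of any representation of the spherical unitary principal series, and let $\|\cdot\|$ be its unitary norm.*

a) *There is a bounded norm $\|\cdot\|_*\ge\|\cdot\|$ on $V$ with*
$$\max_{v\in V_R\setminus0}\|v\|_*/\|v\|\gtrsim\log R .$$
*The corresponding irreducible representation is not similar to any unitary one.*

b) *There are bounded norms $\|\cdot\|_e$ on $V$, indexed by $e\in\{0,1\}^{\mathbb N}$, such that $e$ and $e'$ give similar representations if and only if*
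$$\sup_k\Bigl|\sum_{i\le k}(e_i-e_i')\Bigr|<\infty. \tag{1.1}$$
*This gives a continuum of similarity classes, and no real Borel function of $e$ is a complete invariant for them.*

**1.4. Krein structures.** A routine interpolation relates these theorems to [Ner], A.7. Let $Q\ne0$ be an invariant Hermitian form on $V$. A *Krein norm* is given by
$$\|v\|^2=Q(v_+,v_+)-Q(v_-,v_-),$$
where $V=V_+\oplus V_-$ is a $K$-invariant orthogonal splitting into a positive and a negative part.

**Proposition 1.3.** *If $V$ has a continuous (respectively, bounded) norm, then it has a continuous (respectively, bounded) Krein norm.*

**Proof.** Write $Q(v,v')=\langle Jv,v'\rangle$. The operator $J$ is self-adjoint and invertible on each isotypic component. The norm $\|Jv\|$ is dual to $\|v\|$ with respect to $Q$, so it is also continuous (bounded). The two representations have the same matrix elements. Complex interpolation [BL] then shows that $\||J|^{1/2}v\|$ is continuous (bounded), and this is a Krein norm. ⊠

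By Theorem 1.1, a uniformly bounded Krein structure is canonical up to logarithms.

**1.5. Comments.** 1) If $V$ is multiplicity free under $K$, there is only one Krein norm. So Proposition 1.3 answers Question A.4b of [Ner] affirmatively. Its proof does not use finiteness of the center, and for the modules $\tau_\alpha$ of [Ner] one can start from the unweighted Bergman norm.

2) A minimal parabolic subgroup is amenable, so two bounded norms can both be made invariant under it. They are then related by a positive operator commuting with this subgroup. For the Kunze–Stein representations of $\mathrm{SL}(2,\mathbb R)$ the commutant is two-dimensional (cf. [ACD]), so the phenomenon of Theorem 1.2 cannot occur there.

## 2. Wave packets and the logarithmic bound

We cut a vector of frequency $R$ into wave packets. Each packet can be moved by the group to frequency $R^{1-\epsilon}$. This operation costs a constant factor, and it has to be repeated about $\log\log R$ times.

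In 2.1–2.3 we fix one bounded norm. We denote the Killing form by $(\cdot,\cdot)$, and by $|X|$ the Euclidean norm on $\mathfrak g=\mathfrak k\oplus\mathfrak p$ defined by the Cartan involution.

**2.1. A Bernstein inequality.**

**Lemma 2.1** (cf. [BK]). *If $u\in\mathcal U(\mathfrak g)$ has order $m$, then $\|uv\|\le C_uR^m\|v\|$ for $v\in V_R$, $R\ge1$.*

**Proof.** Pass to the equivalent squared norm $\int\varphi(g)\|\pi(g)v\|^2dg$, where $\varphi\in C_c^\infty(G/K)$ is nonnegative and nonzero. Differentiating under the integral gives
$$|\langle Xv,v'\rangle+\langle v,Xv'\rangle|\lesssim|X|\,\|v\|\,\|v'\| .$$
Let $X_j$ be an orthonormal basis of $\mathfrak p$. The Casimir operator $\sum X_j^2+\Delta_K$ is a scalar. Hence
$$\sum\|X_jv\|^2\lesssim R^2\|v\|^2+\sum\|X_jv\|\,\|v\| .$$
This proves the case $m=1$. The general case follows from $\mathfrak gV_R\subset V_{R+\mathrm{const}}$. ⊠

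**2.2. Wave packets.** Fix a nonzero $\chi\in C_c^\infty(\mathfrak g)$. For $v\in V_R$ and $\eta\in\mathfrak g$ put
$$v_\eta=\int_{\mathfrak g}e^{-i(\eta,X)}\chi(X)\,\pi(e^{X/\sqrt R})\,v\;dX .$$
The Plancherel theorem for Hilbert-valued functions gives
$$\int\|v_\eta\|^2d\eta\asymp\|v\|^2. \tag{2.1}$$
Integration by parts and Lemma 2.1 give
$$\|v_\eta\|\le C_m(\sqrt R/|\eta|)^m\|v\|. \tag{2.2}$$

**Lemma 2.2.** *Put $D_Y=R^{-1/2}\pi(Y)-i(\eta,Y)$. Then, uniformly in $R$ and $\eta$,*
$$\|D_{Y_1}\cdots D_{Y_m}v_\eta\|\le C_m|Y_1|\cdots|Y_m|\,\|v\| .$$

**Proof.** Under the Fourier transform, $D_Y$ corresponds to $R^{-1/2}\pi(Y)-\partial_Y$. The formula for the differential of $\exp$ gives
$$\bigl(R^{-1/2}\pi(Y)-\partial_Y\bigr)\,\pi(e^{X/\sqrt R})=\pi(e^{X/\sqrt R})\,R^{-1}\pi(Y').$$
Here $Y'=Y'(X,R)\in\mathfrak g$ and all its derivatives in $X$ are $O(|Y|)$ on the support of $\chi$. After $m$ steps we obtain a bounded number of terms $\chi'(X)\,\pi(e^{X/\sqrt R})\,R^{-k}uv$, with $\chi'$ bounded and $u$ of order $k$. Now apply Lemma 2.1. ⊠

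**2.3. Lowering the frequency.** Call a quantity *negligible* if it is at most $C_mR^{-m}\|v\|$ for every $m$.

Let $p_j$ be homogeneous generators of the invariant polynomials on $\mathfrak g$. Their common zeros form the nilpotent cone $\mathcal N$. By the Łojasiewicz inequality ([BCR], 2.6), there is $\delta\in(0,\frac12]$ such that
$$|\zeta|\le1,\quad\max_j|p_j(\zeta)|\le R^{-1/4}\quad\Longrightarrow\quad\operatorname{dist}(\zeta,\mathcal N)\lesssim R^{-\delta}. \tag{2.3}$$
Take an Iwasawa decomposition $\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ and an element $H_0\in\mathfrak a$ on which all positive roots take values in some interval $[1,h]$. Put
$$\epsilon=\delta/(3h+3),\qquad\zeta=R^{-1/2-\epsilon}\eta .$$
Then
$$R^{-1-\epsilon}\pi(Y)=i(\zeta,Y)+R^{-1/2-\epsilon}D_Y. \tag{2.4}$$

**Lemma 2.3.** *Let $R$ be large and $|\zeta|\le1$. There is $g\in G$, depending only on $R$ and $\eta$, such that the component of $\pi(g)v_\eta$ orthogonal to $V_{R^{1-\epsilon}}$ is negligible.*

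**Proof.** Suppose first that $|p_j(\zeta)|>R^{-1/4}$ for some $j$. Substitute (2.4) into the symmetrization of $p_j$, which is a central element of degree at least 2. The left side becomes a scalar of size $O(R^{-2})$. The right side becomes $i^{\deg p_j}p_j(\zeta)$ plus $R^{-1/2}$ times a polynomial in the $D_Y$ with bounded coefficients. Move the scalars to one side, raise to the power $m$, and apply Lemma 2.2. This gives $\|v_\eta\|\le C_mR^{-m/4}\|v\|$, so we can take $g=1$.

Otherwise, by (2.3), $\zeta$ is within $O(R^{-\delta})$ of a nilpotent element. That element lies in $\operatorname{Ad}(k)\mathfrak n$ for some $k\in K$. Put $g=\exp(-3\epsilon\log R\cdot H_0)\,k^{-1}$. Then
$$\|\operatorname{Ad}g^{\pm1}\|\le R^{3\epsilon h},\qquad|\operatorname{Ad}(g)\zeta|\lesssim R^{-3\epsilon}+R^{3\epsilon h-\delta}\lesssim R^{-3\epsilon}.$$
Apply (2.4) to $\operatorname{Ad}(g^{-1})Y$ and use Lemma 2.2. Since $3\epsilon h-\frac12\le-3\epsilon$, we obtain
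$$\|\Delta_K^m\pi(g)v_\eta\|\le C_mR^{2m(1-2\epsilon)}\|v\| .$$
So the component in question is at most $C_mR^{-2m\epsilon}\|v\|$. ⊠

**2.4. Proof of Theorem 1.1.** Let $b(R)$ be the maximum of $\|v\|''/\|v\|'$ on $V_R\setminus 0$. For $v\in V_R$, form the packets $v'_\eta$, $v''_\eta$ in the two completions.

Let $|\zeta|\le1$ and take $g$ from Lemma 2.3. The projections of $\pi'(g)v'_\eta$ and $\pi''(g)v''_\eta$ to $V_{R^{1-\epsilon}}$ coincide, since both are expressed by $K$-finite matrix elements. Uniform boundedness now gives
$$\|v''_\eta\|''\le C\,b(R^{1-\epsilon})\,\|v'_\eta\|'+C_mR^{-m}\|v\|'' .$$
Square this and integrate over $\eta$. The region $|\zeta|\le1$ has volume polynomial in $R$, and by (2.2) its complement contributes a negligible amount. By (2.1),
$$b(R)\le C'\,b(R^{1-\epsilon})$$
for all large $R$. After $O(\log\log R)$ iterations the argument of $b$ becomes bounded. ⊠

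**2.5. Comments.** Localization of vectors in $\mathfrak g^*$ at the scale $\sqrt R$ is a familiar device of the orbit method; see Nelson–Venkatesh [NV]. The Hilbert structure is essential in (2.1), which loses nothing although the number of packets is a power of $R$.

## 3. A logarithmic norm on the sphere and the Lobachevskii space

**3.1. Passage to logarithms.** For a self-adjoint operator $T$ put $\operatorname{Log}T=\log(2+|T|)$. We denote spectral projections by square brackets. For any fixed $c>0$,
$$\|f\|^2+\|Tf\|^2\asymp\|f\|^2+\sum_{k\ge1}k\,\bigl\|[\,|T|>ck\,]f\bigr\|^2. \tag{3.1}$$
Fix smooth functions $0\le\chi_k\le1$ on $\mathbb R$, equal to $1$ on $[-k,k]$ and to $0$ outside $[-k-1,k+1]$, with derivatives bounded uniformly in $k$.

**Lemma 3.1.** *Let $U$, $A$ and $T\ge0$ be self-adjoint operators. Suppose that for all $k\ge1$ and $g\in\operatorname{Dom}A$,*
$$\|e^T\chi_k(U)g\|\le c\,e^{ck}(\|Ag\|+\|g\|).$$
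*Then $\|Tf\|\lesssim\|Uf\|+\|\operatorname{Log}A\,f\|$, with a constant depending only on $c$.*

**Proof.** Approximate $f$ by $\chi_k(U)\,[\,|A|\le e^k\,]f$. This gives
$$\|[T>(c+2)k]f\|\le\|[\,|U|>k\,]f\|+\|[\,|A|>e^k\,]f\|+2ce^{-k}\|f\| .$$
Now use (3.1). ⊠

**3.2. Definition of the norm.** Let $d\ge2$, $\varepsilon=\pm1$, $\zeta\in\mathbb R^d$, and
$$t=1+\varepsilon|\zeta|^2 .$$
Let $\Sigma_\varepsilon$ be the set $\{t\ne0\}\cup\{\infty\}$ with the metric $4|d\zeta|^2/t^2$. Thus $\Sigma_+$ is the unit sphere. The manifold $\Sigma_-$ consists of two Lobachevskii spaces, with centers $\zeta=0$ and $\zeta=\infty$.

Let $L=-\Delta_\Sigma+\varepsilon d(d-2)/4\ge0$ be the conformal Laplacian. Multiplication by the square root of the volume density identifies $L^2(\Sigma_\varepsilon)$ with $L^2(\mathbb R^d)$. Under this identification, conformal covariance gives
$$L=-\tfrac14\,t\,\Delta_\zeta\,t. \tag{3.2}$$

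Expand functions in spherical harmonics of $\zeta/|\zeta|$, and let $l=0,1,2,\dots$ be the degree. Define
$$U=\log\bigl((l+1)|t|\bigr),\qquad\|f\|_*^2=\|f\|^2+\|Uf\|^2+\|\operatorname{Log}L\,f\|^2. \tag{3.3}$$

*All estimates below are uniform in $l$, and they hold equally for functions with values in a Hilbert space.*

**Theorem 3.2.** *The isometries of $\Sigma_\varepsilon$ act by uniformly bounded operators in the norm $\|\cdot\|_*$.*

The proof is given in 3.4–3.5.

**3.3. Cutting off.**

**Lemma 3.3.** *Fix $a\in\mathbb C$. Let $g$ have degree $l$, and let $g$ and $Lg$ be square integrable on the compact set $\{|U|\le k+2\}$. Then*
$$\|(1+L)\,\chi_k(U)e^{aU}g\|\le c\,e^{ck}(\|Lg\|+\|g\|),$$
*where the norms on the right are taken over that set and $c=c(a,d)$.*

**Proof.** In the metric of $\Sigma_\varepsilon$ we have
$$|\nabla U|^2=|\zeta|^2,\qquad\Delta_\Sigma U=\varepsilon\,\tfrac d2\,t-(d-1)|\zeta|^2 .$$
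Both are $O(1+e^U)$. Integrate $Lg$ against $\chi_{k+1}(U)^2\bar g$. This gives the required bound for $\nabla g$ on $\{|U|\le k+1\}$. The Leibniz rule finishes the proof. ⊠

**Corollary 3.4.** *For real $\gamma$, multiplication by $|t|^{i\gamma}$ is bounded in $\|\cdot\|_*$.*

**Proof.** Apply Lemma 3.1 with $A=L$ and $T=e^{-i\gamma U}(\operatorname{Log}L)\,e^{i\gamma U}$. ⊠

**3.4. Another form of the norm.** Let $o$ be a point of the Lobachevskii space. Let $\varrho$ be the distance from $o$, and $l$ the degree of a spherical harmonic around $o$. Put
$$W_o=\max\bigl(0,\ \varrho-\log(l+1)\bigr).$$
On each component of $\Sigma_-$ let $W$ be this operator, taken at the center. On $\Sigma_+$ put $W=0$.

**Lemma 3.5.** $\ \|f\|_*\asymp\|Wf\|+\|\operatorname{Log}L\,f\|$.

**Proof.** Split $U$ into its positive and negative parts, $U=U_+-U_-$. On $\Sigma_+$ we have $t\ge1$. On the two components of $\Sigma_-$ we have $|t|=\cosh^{-2}(\varrho/2)$ and $|t|=\sinh^{-2}(\varrho/2)$. Hence $U_--W$ is bounded.

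It remains to bound $U_+$ by $\operatorname{Log}L$. By Lemma 3.1, with the zero operator in place of $U$ and with $T=U_+/4$, it suffices to prove
$$\int_\Sigma\bigl((l+1)|t|\bigr)^{1/2}|g|^2\lesssim\int_\Sigma\bigl(|\nabla g|^2+|g|^2\bigr).$$

Let $l\ge1$ and put $y=|t|/|\zeta|$. The angular part of the gradient contributes $\frac14l(l+d-2)\int y^2|g|^2$. Since $|t|\lesssim y+y^2$, the weight on the left is $O(1+l^2y^2)$.

Let $l=0$. The weight is bounded except near $\zeta=\infty$, where it is of the order of the inverse distance to that point. The inequality then follows by integrating by parts with the identity $\operatorname{div}(x/|x|)=(d-1)/|x|$ in a local chart. ⊠

**3.5. Change of the center.** Isometries commute with $L$. So Theorem 3.2 follows from Lemma 3.5 and the next statement.

**Proposition 3.6.** *In the Lobachevskii space of dimension $d\ge2$,*
$$\|W_{o'}f\|\lesssim\|W_of\|+\|\operatorname{Log}L\,f\|,$$
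*with a constant independent of the points $o$, $o'$.*

**Proof.** Primes refer to $o'$. Let $\gamma$ be the complete geodesic through $o$ and $o'$, and put
$$\omega=1/\cosh\operatorname{dist}(\cdot,\gamma),\qquad P_k=[W_{o'}>k],\quad k\ge1 .$$
Let $\nu$ be the unit radial field from $o$. The angular part of the Laplacian is
$$\Lambda=-\frac{l(l+d-2)}{\sinh^2\varrho}=\Delta-\nabla^2_{\nu,\nu}-(d-1)\coth\varrho\;\nabla_\nu .$$
We need three estimates.

First, the definition of $P_k$ gives
$$\|P_k\Lambda'\|\lesssim e^{-2k}. \tag{3.4}$$

Second, the line $\gamma$ is seen from a point under the angle $2\arcsin\omega$. Hence $|\nu-\nu'|\le2\omega$. Where $\varrho,\varrho'\ge1$, both $\coth\varrho$ and $\coth\varrho'$ equal $1+O(\omega)$. In this region, therefore,
$$|(\Lambda-\Lambda')h|\lesssim\omega\,(|\nabla^2h|+|\nabla h|). \tag{3.5}$$

Third,
$$\|P_k\,\omega\|\lesssim e^{-k/4}. \tag{3.6}$$
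Indeed, $P_k$ vanishes where $\varrho'\le k$. On the sphere of radius $\varrho'>k$ it is a rotation invariant projection of rank $O(e^{(d-1)(\varrho'-k)})$. On this sphere $\sinh\operatorname{dist}(\cdot,\gamma)=\sinh\varrho'\sin\theta$, where $\theta$ is the angle with $\gamma$ at $o'$. So the set $\{\omega>e^{-k/2}\}$ has relative measure $O(e^{(d-1)(k/2-\varrho')})$. The product of $P_k$ and the indicator of this set therefore has squared Hilbert–Schmidt norm $O(e^{-(d-1)k/2})$ on each sphere. This proves (3.6).

Now let $j\ge1$, and put $g=[L\le e^j]f$ and $h=\chi_j(W_o)g$. Then
$$\|f-h\|\le\|[W_o>j]f\|+\|[L>e^j]f\| .$$
Write $h=h_0+\Lambda h_1$, where $h_1=a_l(\varrho)g$ with $a_0=0$ and
$$a_l(\varrho)=-\frac{\sinh^2\varrho}{l(l+d-2)}\,\bigl(1-\chi_1(\varrho)\bigr)\,\chi_j(W_o),\qquad l\ge1 .$$

The function $h_0$ is supported in $\varrho\le j+1$. Hence $\|h_0/\omega\|\lesssim e^j\|f\|$.

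The functions $a_l$ vanish for $\varrho\le1$, and they are $O(e^{2j})$ together with two derivatives. Hence $\|\Delta h_1\|+\|h_1\|\lesssim e^{3j}\|f\|$. By the Bochner formula, the same bound holds for $\nabla h_1$ and $\nabla^2h_1$.

Apply (3.4)–(3.6) to the decomposition $h=h_0+\Lambda'h_1+(\Lambda-\Lambda')h_1$. We get $\|P_kh\|\lesssim e^{3j-k/4}\|f\|$. With $k=16j$ this yields
$$\|[W_{o'}>16j]f\|\lesssim\|[W_o>j]f\|+\|[L>e^j]f\|+e^{-j}\|f\| .$$
Now use (3.1). ⊠

**3.6. Comments.** On waves of bounded frequency, $W_o$ is large when the wave fronts follow spheres around $o$ over long distances. Away from $\gamma$, spheres around $o$ and around $o'$ are almost tangent, so this property does not depend on the center. For $d=1$ the Proposition is false.

## 4. Logarithmic uncertainty for $\mathrm{SL}(2,\mathbb R)$

**4.1. The identity.** Consider a unitary representation of the double cover of $\mathrm{SL}(2,\mathbb R)$. Normalize its self-adjoint generators by
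$$[H,E]=-iE,\qquad[H,F]=iF,\qquad[E,F]=2iH .$$
The Casimir operator is $\Omega=(H+\frac i2)^2-EF$. The Weyl element $w=\exp\frac{i\pi}2(E+F)$ interchanges $E$ and $F$ and changes the sign of $H$. Put
$$\Psi=\log\bigl(1+|H|+|H^2-\Omega|\bigr).$$
In operator identities, $O(1)$ denotes a bounded operator.

**Lemma 4.1.** *In a tempered representation, each vector in the domains of $\log|E|$ and $\Psi$ lies in the domain of $\log|F|$. On such vectors*
$$\log|E|+\log|F|=\Psi+O(1),$$
*with an absolute bound for the last term.*

**Proof.** Let $D=-i(x\partial_x+\frac12)$. The Hankel transform $\mathcal H_\nu$ in $L^2(\mathbb R_+)$, $\nu\ge-\frac12$, acts on the Mellin expansion by
$$x^{-1/2+ih}\mapsto2^{ih}\,\frac{\Gamma((\nu+1+ih)/2)}{\Gamma((\nu+1-ih)/2)}\;x^{-1/2-ih}.$$
Multiplication by $\log x$ is differentiation in $h$. By the asymptotics of $\Gamma'/\Gamma$,
$$\log x+\mathcal H_\nu^{-1}(\log x)\,\mathcal H_\nu=\log(\nu+1+|D|)+O(1), \tag{4.1}$$
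uniformly in $\nu$. A vector in the domains of the right side and of one term on the left is in the domain of the other term. The cases $\nu=\pm\frac12$ give the same identity for the Fourier transform on $\mathbb R$.

A tempered representation is a direct integral of discrete series and of subrepresentations of the unitary principal series [Puk]. So there are two cases to check.

A discrete series acts in $L^2(\mathbb R_+)$ with $E=\pm x^2/2$, $H=D/2$ and $\Omega=-\nu^2/4$, where $\nu>0$. The element $w$ is a multiple of $\mathcal H_\nu$. Here the assertion is (4.1).

A principal series acts in $L^2(\mathbb R)$ with $E=i\partial_x$, $H=\tau-D$ and $\Omega=\tau^2$, where $\tau$ is real. The element $w$ is the substitution $x\mapsto-1/x$ with a multiplier. By (4.1),
$$\log|E|=-\log|x|+\log(1+|H-\tau|)+O(1).$$
Conjugating by $w$, we get
$$\log|F|=\log|x|+\log(1+|H+\tau|)+O(1).$$
Add these identities and note that $(1+|H-\tau|)(1+|H+\tau|)\asymp1+|H|+|H^2-\tau^2|$. ⊠

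**4.2. A tensor product.** Fix real numbers $\lambda\ne0$ and $\tau$. The Weil representation in $L^2(\mathbb R^d,dx)$ has the generators
$$E_1=-\lambda|x|^2,\qquad F_1=\frac{\Delta_x}{4\lambda},\qquad H_1=-i\vartheta,\qquad\text{where }\vartheta=\tfrac12\bigl(x\cdot\partial_x+\tfrac d2\bigr).$$
Realize the spherical principal series with parameter $\tau$ in $L^2(\mathbb R,dr)$, by the Fourier transform followed by multiplication by $|r|^{i\tau}$. For $r\ne0$ its generators are
$$E_2=r,\qquad F_2=-\partial_r\,r\,\partial_r-\tau^2/r,\qquad H_2=-i(r\partial_r+\tfrac12).$$

From now on $E,F,H,\Omega,\Psi,w$ refer to the tensor product. It is tempered, since its second factor is. Put
$$s=r-\lambda|x|^2,\qquad\varepsilon=\operatorname{sgn}(\lambda s),\qquad\zeta=|\lambda/s|^{1/2}x,\qquad t=r/s=1+\varepsilon|\zeta|^2. \tag{4.2}$$
The Jacobian of this change of variables depends only on $s$. So we get an identification
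$$L^2(dx\,dr)=L^2(\mathbb R,d\log|s|)\otimes L^2(\Sigma_+\sqcup\Sigma_-). \tag{4.3}$$
The operators $\log|E|=\log|s|$ and $H=-i\,\partial/\partial\log|s|$ act in the first factor. The operators $l$, $U$, $L$ act in the second, and (3.3) defines a norm $\|\cdot\|_*$ on the tensor product.

**Theorem 4.2.** *The operator $w$ is bounded in $\|\cdot\|_*$, uniformly in $\lambda$.*

A dilation of $x$ reduces the question to $\lambda=\pm1$. The representation commutes with rotations of $x$, so we can fix $l$, provided our estimates are uniform in it.

**4.3. The Casimir operator.** Put
$$\ell=l+\tfrac d2-1,\qquad A=\frac{\Omega+\ell^2/4}{l+1}.$$

**Lemma 4.3.** $\ \|f\|_*\asymp\|Uf\|+\|\operatorname{Log}A\,f\|$.

**Proof.** In the coordinates $(x,s)$,
$$E=s,\qquad iH=\vartheta+s\partial_s+\tfrac12,\qquad F=\frac{\Delta_x}{4\lambda}-2\vartheta\,\partial_s-\partial_s\,s\,\partial_s-\frac{\tau^2}r. \tag{4.4}$$
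The derivatives in $s$ cancel in $\Omega$, and we are left with
$$\Omega=-\vartheta^2-\tfrac\varepsilon4\Delta_\zeta+\tau^2/t .$$
Since $|\zeta|^2\Delta_\zeta=(2\vartheta-1)^2-\ell^2$, this gives
$$\Omega+\ell^2/4=-\tfrac\varepsilon4\,t\Delta_\zeta-\vartheta+\tfrac14+\tau^2/t .$$
On the other hand, the Leibniz rule gives
$$\operatorname{sgn}t\cdot|t|^{1/2}\Delta_\zeta|t|^{1/2}=t\Delta_\zeta+4\varepsilon\vartheta-\varepsilon(1-1/t).$$
Comparing these two formulas with (3.2), we find
$$A=\operatorname{sgn}t\cdot e^{-U/2}\bigl(\varepsilon L+\tau^2+\tfrac14\bigr)e^{-U/2}. \tag{4.5}$$

Test functions supported in $rs\ne0$ are smooth vectors. So (4.5) holds in the sense of distributions on $\operatorname{Dom}A$. Also, $\operatorname{Dom}A$ contains every function that has two square integrable derivatives in $\zeta$ and is supported in a set $\{|U|\le k\}$. Lemma 3.3, with $a=-\frac12$ and $a=\frac12$, now gives
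$$\|A\chi_k(U)g\|\le ce^{ck}(\|Lg\|+\|g\|),\qquad\|L\chi_k(U)g\|\le ce^{ck}(\|Ag\|+\|g\|).$$
Apply Lemma 3.1 to each inequality. ⊠

**4.4. Comparison of $H_2$ and $H$.** These two operators commute. Put
$$\mu=1+\frac{|H|}{l+1},\qquad T=\log\frac{1+|H_2|}{\mu}.$$

**Lemma 4.4.** $\ \|Tf\|\lesssim\|f\|_*$.

**Proof.** We have $r\partial_r=t\cdot s\partial_s$. So (4.4) gives
$$H_2=tH+B,\qquad B=i\bigl(t\vartheta+\tfrac12(t-1)\bigr).$$
Here $B$ is a first order operator on $\Sigma_\pm$. Its coefficients, measured in the Riemannian metric, are $O(1+|t|)$.

Let $h=\chi_k(U)g$ with $g\in\operatorname{Dom}L$. Since $H$ commutes with $U$, $L$, $B$ and $H_2$, we may assume that $g$ has bounded $H$-spectrum. Put $h'=h/((l+1)t)=\pm e^{-U}h$. By Lemma 3.3, the norms of $h$, $h'$, $Bh$, $Bh'$ are at most $ce^{ck}\|(1+L)g\|$.

Since $|t|\le e^{k+1}/(l+1)$ on the support of $h$,
$$\|H_2\,\mu^{-1}h\|\le e^{k+1}\|h\|+\|Bh\| .$$
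Since $Hh/(l+1)=(H_2-B)h'$,
$$\|\mu\,(1+|H_2|)^{-1}h\|\le\|h\|+\|h'\|+\|Bh'\| .$$
Together these bound $\|e^{|T|}h\|$, and Lemma 3.1 applies. ⊠

**4.5. Proof of Theorem 4.2.** The operator $w$ commutes with $A$. By Lemma 4.3, it suffices to prove $\|Uwf\|\lesssim\|f\|_*$.

First we estimate $\Psi$. We have $H^2-\Omega=H^2+\ell^2/4-(l+1)A$. Put $m=(l+1)\mu$, so that $1+H^2+\ell^2/4\asymp m^2$. We claim that on the joint spectrum of $H$ and $A$,
$$|\Psi-2\log m|\lesssim\operatorname{Log}A. \tag{4.6}$$
Indeed, if $|A|\le c\,m$ with a sufficiently small constant $c$, then $e^\Psi\asymp m^2$. Otherwise both $\Psi$ and $\log m$ are $O(\operatorname{Log}A)$.

By density we can assume that $f$ is a finite sum of products $\varphi\otimes f_0$ in (4.3), with $\varphi\in C_c^\infty(\mathbb R)$ and $\|f_0\|_*<\infty$. We have
$$U=\log(l+1)+\log|E_2|-\log|E| .$$
Hence $f$ lies in the domains of $\log|E|$ and $\log|E_2|$. By (4.6) and Lemmas 4.3 and 4.4, it also lies in the domains of $\Psi$ and $\log(1+|H_2|)$.

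Apply Lemma 4.1 twice, to the tensor product and to its second factor. On the vector $f$ we obtain
$$\begin{aligned}
w^{-1}Uw&=\log(l+1)+\log|F_2|-\log|F|\\
&=-U+2\log(l+1)+2\log(1+|H_2|)-\Psi+O(1)\\
&=-U+2T-(\Psi-2\log m)+O(1).
\end{aligned}$$
Each term of the last line, applied to $f$, has norm $O(\|f\|_*)$. ⊠

**4.6. Comments.** 1) Identity (4.1) is the source of Beckner's logarithmic uncertainty principle [Bec]. It is also the infinitesimal form of the Mellin transform calculation of Kunze and Stein [KS].

2) In the variable $t$, the operator $\Omega$ is a hypergeometric operator of the kind diagonalized by the index transform of [Ner], Section 5. Because of (4.5), we did not need its eigenfunctions.

## 5. The group $\mathrm{SO}_0(n,2)$. Two models of the principal series

**5.1. Two parabolic subgroups.** Let $G=\mathrm{SO}_0(d+2,2)$ with $d\ge2$. Let $\pi$ be a representation of the spherical unitary principal series. We realize it in $L^2(N)$, where the maximal unipotent subgroup $N$ acts by left shifts.

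The algebra $\mathfrak n$ is spanned by root vectors $S$, $Y_z$, $X_b$, $Z$, where $z,b\in\mathbb R^d$. The nonzero brackets are
$$[Y_z,S]=X_z,\qquad[Y_z,X_b]=2(z\cdot b)Z .$$
Put $S_z=\operatorname{Ad}(\exp Y_z)S=S+X_z+|z|^2Z$.

There are two maximal parabolic subgroups containing $N$. Let $\mathbf P_j=M_jN_j$ be their identity components.

- $N_1\simeq\mathbb R^{d+1,1}$ is abelian and is generated by $Z,X_b,S$. Here $M_1=\mathbb R_+\times\mathrm{SO}_0(d+1,1)$.
- $N_2$ is the Heisenberg group generated by $Z,X_b,Y_z$. Here $M_2$ contains the subgroup $\mathrm{SL}(2,\mathbb R)$ with root vector $S$.

Write $L^2(N)=L^2(N_j)\otimes L^2(N\cap M_j)$. By induction in stages, $M_j$ acts on the first factor by conjugation, with the unitary normalization. On the second factor it acts by its own spherical unitary principal series.

**5.2. The first model.** Take the Fourier transform along $N_1$. We obtain functions $f(\xi,z)$, where $\xi\in\mathfrak n_1^*$ has coordinates $(\lambda,\eta,\kappa)$ dual to $Z,X,S$. Put
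$$r=\xi(S_z)=\lambda|z|^2+\eta\cdot z+\kappa,\qquad y=\frac{\eta}{2\lambda},\qquad x=z+y,$$
and define $s,\varepsilon,\zeta,t$ by (4.2). Then $\lambda s=\lambda\kappa-|\eta|^2/4$ is the Lorentz form on $\mathfrak n_1^*$. For fixed $\xi$,
$$\frac{4|d\zeta|^2}{t^2}=\frac{4|\lambda s|\,|dz|^2}{r^2}. \tag{5.1}$$
So the representation space is a direct integral of the spaces $L^2(\Sigma_\varepsilon)$ over $\xi$. Let $\mathcal D$ be the dense subspace on which the norm
$$\|f\|_*^2=\int\|f(\xi,\cdot)\|_*^2\,d\xi$$
is finite. It is a Hilbert space. Since $r=st$ and $s$ depends only on $\xi$, Corollary 3.4 shows that multiplication by $|r|^{i\gamma}$ is an automorphism of $\mathcal D$.

**Lemma 5.1.** *The group $\mathbf P_1$ acts in $\mathcal D$ by uniformly bounded operators.*

**Proof.** The group $N_1$ acts by unimodular functions of $\xi$. The subgroup $\mathbb R_+$ dilates $\xi$ and preserves $\zeta$.

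The group $\mathrm{SO}_0(d+1,1)$ acts on the null lines $\mathbb RS_z$ by Möbius transformations. We have $mS_z=j(m,z)S_{mz}$, and $m$ multiplies $|dz|$ by $1/j(m,z)$. The map $(\xi,z)\mapsto(m\xi,mz)$ also multiplies $r$ by $1/j(m,z)$. Hence this map is an isometry between the fibers for the metrics (5.1).

The operator $\pi(m)$ is the unitary substitution defined by this map, times a factor $j(m,z)^{i\beta}$ with a fixed real $\beta$. Conjugation by an imaginary power of $|r|$ removes that factor. It remains to apply Theorem 3.2 in each fiber. ⊠

**5.3. The second model.**

**Lemma 5.2.** *The Weyl element $w$ of $\mathrm{SL}(2,\mathbb R)\subset M_2$ is bounded in $\mathcal D$.*

**Proof.** The two factorizations of an element of $N$ are related by
$$\exp(aZ+X_b+Y_z)\exp(cS)=\exp\bigl((a+b\cdot z)Z+X_b+cS_z\bigr)\exp Y_z .$$
The value of $\xi$ on the first exponent on the right is $\lambda a+\eta'\cdot b+rc$, where
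$$\eta'=\eta+\lambda z=\lambda(x+y).$$
Thus $f(\xi,z)$ is also the Fourier transform in $a,b,c$, with dual variables $\lambda,\eta',r$.

The group $\mathrm{SL}(2,\mathbb R)$ fixes $a$ and acts linearly on each pair $(b_i,z_i)$. In the variable $c$ it acts by a spherical principal series. After the Fourier transform, the linear action has the generators
$$E=-\eta'\cdot z=-\lambda|x|^2+\lambda|y|^2,\qquad F=\partial_{\eta'}\cdot\partial_z=\frac{\Delta_x-\Delta_y}{4\lambda}.$$

So for fixed $\lambda$ we obtain, after multiplication by $|r|^{i\tau}$, the representation of 4.2 in the variables $(x,r)$ tensored with a unitary representation in the variable $y$. The operators $U$ and $L$ do not involve $y$. Now apply Theorem 4.2. ⊠

**5.4. The invariant domain.**

**Theorem 5.3.** *The whole group $G$ acts in $\mathcal D$ by uniformly bounded operators.*

**Proof.** The subgroup $\mathbf P_1$ and the element $w$, which has finite order, generate $G$. By Lemmas 5.1 and 5.2, $G$ is a countable union of compact sets on each of which $\pi$ is bounded in $\mathcal D$. By the Baire theorem, one of these sets has an interior point. Hence $\pi$ is bounded on $K$. Finally, $G=K\mathbf P_1$. ⊠

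## 6. Nonsimilar representations

**6.1. Other groups.** Let $G$ satisfy $(\star)$. Let $M$ be the corresponding Levi subgroup and $N_{\mathbf P}$ the unipotent radical. The spherical principal series acts in
$$L^2(N)=L^2(N_{\mathbf P})\otimes L^2(N')\otimes L^2(N''),$$
where $N''$ belongs to the ideal $\mathfrak{so}(n,2)$ and $N'$ to the other ideals of the Levi subalgebra. Define $\mathcal D$ and $\|\cdot\|_*$ by using the norm of 5.2 in the last factor.

An element of $G$ acts by a unitary substitution in the variable $n\in N_{\mathbf P}$, followed by operators of the principal series of $M$ that depend on $n$. So it suffices to check that $M$ acts uniformly boundedly.

For the identity component of $M$ this is Theorem 5.3, since spherical representations of a connected semisimple group are trivial on its center. The other components are represented by elements of $K$ that centralize $\mathfrak a$. Such an element acts on $\mathfrak n''$ by $S\mapsto\pm S$, $Y_z\mapsto Y_{Oz}$, with $O$ orthogonal. It sends $(\lambda,x,r)$ to $(\pm\lambda,Ox,\pm r)$, and therefore preserves the norm.

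Thus $G$ acts uniformly boundedly in $\mathcal D$. The functionals given by vectors of $L^2(N)$ are dense in the dual of $\mathcal D$. So the action is weakly continuous, and hence strongly continuous. Since $\mathcal D$ is dense in $L^2(N)$ and the isotypic components are finite-dimensional, the two spaces have the same $K$-finite vectors. Therefore $\|\cdot\|_*$ is a bounded norm on $V$.

**6.2. Proof of Theorem 1.2a.** Take a test function $f$ of $\xi$, $z$ and the remaining variables, supported in $\lambda rs\ne0$, with $\|f\|=1$. Put $f_R=e^{iRz_1}f$.

As a function on $N$, $f_R$ is a fixed Schwartz function times $e^{iRz_1}$. The operator $\Delta_K$ has order two and polynomial coefficients. Hence $\|\Delta_Kf_R\|\lesssim R^2$. So for a suitable constant $C$, the projection $v$ of $f_R$ to $V_{CR}$ satisfies $\|f_R-v\|\le\frac14$.

Integration by parts in $z_1$ gives
$$|\langle f_R,g\rangle|\lesssim R^{-1}\|(1+L)^{1/2}g\| .$$
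Therefore $\|[L\le R]f_R\|\lesssim R^{-1/2}$. For large $R$ we get $\|[L>R]v\|\ge\frac12$. Thus $\|v\|_*\ge\frac12\log R$, while $\|v\|\le1$.

An invariant scalar product on $V$ is unique up to a factor. So if $\mathcal D$ were unitarizable, the norms $\|\cdot\|_*$ and $\|\cdot\|$ would be equivalent, which they are not. ⊠

**6.3. Proof of Theorem 1.2b.** Let $\Theta\ge1$ be the self-adjoint operator in $L^2(N)$ with domain $\mathcal D$ and $\|\Theta f\|=\|f\|_*$. It is unbounded. Let $\Pi_1,\Pi_2,\dots$ be the nonzero projections among $[2^n\le\Theta<2^{n+1}]$, in their natural order.

The operators $\Theta\pi(g)\Theta^{-1}$ are uniformly bounded, and $\pi(g)^*=\pi(g^{-1})$. Hence
$$\|\Pi_j\,\pi(g)\,\Pi_k\|\lesssim2^{-|j-k|}\qquad\text{uniformly in }g .$$
For $e\in\{0,1\}^{\mathbb N}$ put
$$\|f\|_e^2=\sum_k2^{e_1+\dots+e_k}\,\|\Pi_kf\|^2 .$$
In this norm the blocks of $\pi(g)$ are $O(2^{-|j-k|/2})$. By the Schur test, $\pi$ is uniformly bounded. As in 6.1, we obtain a bounded norm on $V$. Two such norms are equivalent exactly when (1.1) holds.

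Sequences with different asymptotic densities of ones violate (1.1). This gives a continuum of classes.

Finally, equip $\{0,1\}^{\mathbb N}$ with the symmetric Bernoulli measure. By the central limit theorem, each class has measure zero. A Borel function that is constant on classes does not change when finitely many $e_i$ are altered. By the Kolmogorov zero-one law it is constant almost everywhere, so it cannot separate the classes. ⊠

**6.4. Comments.** 1) Semisimple groups are of type I, so their irreducible unitary representations form a standard Borel space. Theorem 1.2b shows that no such statement holds for uniformly bounded representations up to similarity, even for admissible ones with a fixed character. Theorem 1.1 shows that only logarithms are lost in passing to Harish-Chandra modules.

2) We do not determine all groups for which similarity fails. In particular, $\mathrm{SU}(p,q)$ with $2\le p<q$ and $\mathrm{Sp}(2n,\mathbb R)$ do not satisfy $(\star)$, and for them we have only Theorem 1.1.
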